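\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newcommand{\CP}{C_{\text{PIR}}}
\newcommand{\bc}{\mathbf{C}}
\newcommand{\bd}{\mathbf{D}}
\newcommand{\li}{\lambda_\infty}
\allowdisplaybreaks

\begin{document}

\title{Noisy Private Information Retrieval Beyond Three Messages: An Asymptotically Tight Non-Shannon Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study noisy private information retrieval (NPIR) of one of $M$ messages from $N$ replicated databases with separate memoryless links to the user. Banawan and Ulukus gave bounds on the capacity which meet for $M\le3$. For larger $M$, their bounds determine the gain over an infinite library only up to a factor that can be exponential in the disparity of the links. We determine this gain to within a factor $1+O(1/M)$, for every $N$ and every set of channels. The converse holds for all schemes, linear or not. It applies a non-Shannon inequality for many independent random variables to a tree of coupled retrievals. We also decide, for every $M$ and $N$ and outside a null set of link capacities, whether the Banawan--Ulukus upper bound is the capacity. We attain the bound when it is, and lower it explicitly when it is not. Finally, we show that separating channel coding from retrieval is optimal for every $M$. In the cases where the earlier bound fails, the exact capacity at finite $M$ remains open.
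\end{abstract}

\section{Introduction}

Private information retrieval (PIR) \cite{Chor} lets a user fetch one of $M$ messages from $N$ non-communicating databases while hiding its index from each of them. Sun and Jafar \cite{SJ} found the capacity for identical noiseless links. Banawan and Ulukus \cite{NPIR} introduced NPIR, in which database $n$ answers over a memoryless channel of capacity $C_n$. Building on their work on asymmetric traffic \cite{Asym} and wiretap channels \cite{WTC}, they proved a max-min upper bound and a lower bound described by difference equations. The bounds coincide for $M=2,3$, and in those cases they show that channel coding and retrieval can be separated.

For $M\ge4$, three questions remain. How does the capacity behave when there are many messages? For which channels is the upper bound correct? Is separation still optimal?

Our main result answers the first question. As $M$ grows, the optimal number of channel uses per desired bit approaches a limit $\li$ exponentially fast. We determine the exact leading term of the difference. This term is achieved by one of the schemes of \cite{NPIR}, and the upper bound of \cite{NPIR} overestimates it. For two links whose capacities have ratio $10$, the overestimate is by a factor of $51.2$. We answer the second question with a water-filling criterion, and the third in the affirmative.

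The converse of \cite{NPIR} examines one retrieval at a time. We couple many retrievals, using the fact that a query is equally consistent with every desired message. We then add conditionally independent copies of the messages. This copy technique is due to Zhang and Yeung \cite{ZY}; see also \cite{MMRV,DFZ}. Tian \cite{Tian} used a related pseudo-message technique to bound the storage cost of PIR. Our Lemma~\ref{lem:overlap} develops the idea, present in \cite{ZY,MMRV}, of testing one copy against several other variables. We use many copies at once, which makes the error vanish as the number of messages grows. Our Lemma~\ref{lem:chain} is a variant of Mat\'u\v{s}'s series of inequalities \cite{Matus}; see also \cite{KR}. The separation result is a short application of channel simulation \cite{BSST}, in the spirit of network equivalence \cite{KEM}.

\section{System Model}

We use the model of \cite{NPIR}, with $N\ge2$ and $M\ge2$. Every database holds independent messages $W_1,\dots,W_M$, each uniform on $\{0,1\}^L$. To obtain $W_i$, the user sends queries $Q_{1:N}^{[i]}$ that are independent of $W_{1:M}$. The answer $A_n^{[i]}$ of database $n$ consists of $t_n$ channel inputs, and is an arbitrary deterministic function of $(Q_n^{[i]},W_{1:M})$. The user observes the output $\tilde A_n^{[i]}$ of a discrete memoryless channel with finite alphabets and capacity $C_n$. The channels are independent, and $C_1\ge\cdots\ge C_N>0$. We write $\bc=(C_1,\dots,C_N)$.

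Privacy means that
\begin{align}
(Q_n^{[i]},A_n^{[i]},W_{1:M})\sim(Q_n^{[j]},A_n^{[j]},W_{1:M})\qquad\text{for all }n,i,j.
\end{align}
Reliability means that $W_i$ is decoded from $(Q_{1:N}^{[i]},\tilde A_{1:N}^{[i]})$ with error probability tending to $0$ as $L\to\infty$. The rate is $\lim L/\sum_nt_n$, and $\CP$ is the supremum of the achievable rates.

We also need the problem with noiseless binary links. Let $\mathcal D$ be the set of vectors $\bd=(D_1,\dots,D_N)$ for which there is a private and reliable sequence of noiseless schemes in which database $n$ returns $D_nL+o(L)$ bits. This set depends only on $M$ and $N$.

\section{Main Results and Discussions on NPIR}

Let $w_n=1/C_n$ be the cost of a bit from database $n$, so that $w_1\le\cdots\le w_N$. Define the \emph{water levels} by $\lambda_0=0$, $\lambda_1=w_1$, and
\begin{align}\label{levels}
\sum_{n=1}^N(\lambda_{j+1}-w_n)^+=\lambda_j,\qquad j\ge1.
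\end{align}
Put $\mu_j=\lambda_{j+1}-\lambda_j$. The function $x\mapsto\sum_n(x-w_n)^+$ is convex, and is strictly increasing for $x\ge w_1$. Hence the levels increase strictly to the unique $\li>w_1$ satisfying $\sum_n(\li-w_n)^+=\li$. Define
\begin{align}
\pi_n=(\li-w_n)^+,\qquad K=|\{n:\pi_n>0\}|,\qquad \theta=\frac{\pi_1}{\pi_K}.
\end{align}
Since $\pi_1<\li=\sum_n\pi_n$, we have $K\ge2$. The number $\theta\ge1$ measures the disparity of the best $K$ links. None of these quantities depends on $M$. We show in Lemma~\ref{lem:closed} that the upper bound of \cite[Theorem~1]{NPIR} equals $1/\lambda_M$.

\begin{theorem}[Capacity for many messages]\label{thm:main}
Define $\epsilon_M$ by
\begin{align}
\frac1{\CP}=\li-\frac{\pi_1}{K^{M-1}}\,(1+\epsilon_M).
\end{align}
Then $\epsilon_M\ge0$, with equality if $\theta\le K$. For all channels,
\begin{align}
\epsilon_M\le\frac{64\,\theta^2}{M}\qquad\text{whenever }M\ge64\,\theta^2.
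\end{align}
In particular, $K^{M-1}(\li-1/\CP)\to\pi_1$ as $M\to\infty$.
\end{theorem}

\begin{theorem}[Tightness of the earlier upper bound]\label{thm:tight}
For all $M$ and $N$, the following hold.
\begin{enumerate}
\item[(a)] If no $w_n$ satisfies $\lambda_2<w_n<\lambda_{M-1}$, then $\CP=1/\lambda_M$.
\item[(b)] If $\lambda_s<w_k<\lambda_{s+1}$ for some database $k$ and some $2\le s\le M-2$, then
\begin{align}\label{gap}
\frac1{\CP}\ge\lambda_M+\frac{\mu_M}{8N\mu_{s-1}}\min\{w_k-\lambda_s,\ \lambda_{s+1}-w_k\}.
\end{align}
\end{enumerate}
\end{theorem}

\begin{theorem}[Separation]\label{thm:sep}
For all $M$, $N$ and all channels,
\begin{align}
\frac1{\CP}=\inf_{\bd\in\mathcal D}\ \sum_{n=1}^N\frac{D_n}{C_n}.
\end{align}
The capacity is approached by a noiseless retrieval scheme followed by a separate channel code on each link.
\end{theorem}

The converses are proved in Section~\ref{sec:conv}, and achievability in Section~\ref{sec:ach}.

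\begin{remark}
The upper bound of \cite{NPIR} gives $1+\epsilon_M\le\kappa_M$, where $\kappa_M=K^{M-1}(\li-\lambda_M)/\pi_1$. By \eqref{levels},
\[
\li-\lambda_j=\sum_{n\le K}\min\{\pi_n,\li-\lambda_{j+1}\}.
\]
Thus $\kappa_M$ is non-decreasing in $M$, and $\kappa_2>1$ if $\theta>K$. Whenever $\theta>K$, the earlier bound therefore has the wrong leading constant.
\end{remark}

\begin{remark}
The estimate in Theorem~\ref{thm:main} is uniform in $N$ and in the channels. It still gives $\epsilon_M\to0$ if the channels vary with $M$ and $\theta=o(\sqrt M)$.
\end{remark}

\begin{corollary}[Exact criterion]
For $M\le4$ and every $\bc$, and for $M\ge5$ and Lebesgue-almost every $\bc$, the upper bound of \cite{NPIR} equals the capacity if and only if no $w_n$ satisfies $\lambda_2<w_n<\lambda_{M-1}$.
\end{corollary}

Indeed, Theorem~\ref{thm:tight} is silent only if $w_k=\lambda_s$ for some $k$ and some $3\le s\le M-2$. In that case database $k$ does not contribute to $\lambda_1,\dots,\lambda_s$. So, given the other costs, only finitely many values of $w_k$ are exceptional. For $M\le3$ the condition in (a) always holds, and we recover \cite[Corollary~1]{NPIR}.

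\paragraph{Example: Two databases.}
Let $N=2$ and $\omega=C_1/C_2$. Then $\li=w_1+w_2$, $K=2$, $\pi_1=w_2$ and $\theta=\omega$. For $M\ge64\omega^2$,
\begin{align}
\frac1{\CP}=\frac1{C_1}+\frac1{C_2}-\frac{2^{1-M}}{C_2}(1+\epsilon_M),\qquad0\le\epsilon_M\le\frac{64\,\omega^2}{M}.
\end{align}
Here $\lambda_j=jw_1$ for $j\le\omega$. For integer $\omega\le M$, the earlier bound gives only $1+\epsilon_M\le2^{\omega-1}/\omega$. By Theorem~\ref{thm:tight}, that bound is the capacity if $\omega\le2$ or $\omega\ge M-1$. It exceeds the capacity for every non-integer $\omega$ in between.

\section{Converse Proof for NPIR}\label{sec:conv}

\subsection{Reduction to Symmetric Noiseless Schemes}

We use the reverse Shannon theorem \cite[Section~IV]{BSST}. It states that, with shared randomness, $t$ uses of a discrete memoryless channel of capacity $C$ can be simulated exactly by a noiseless message. For every $\varepsilon>0$, the probability that this message is longer than $t(C+\varepsilon)$ bits tends to $0$ as $t\to\infty$, uniformly in the input.

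\begin{lemma}[Channel simulation]\label{lem:sim}
$1/\CP\ge\inf_{\bd\in\mathcal D}\sum_nw_nD_n$.
\end{lemma}

\begin{proof}
Take schemes of rate $R>0$, and pad the answers so that $t_n\ge\varepsilon L$. The user appends to each query an independent random string, which serves as the shared randomness for that link. This preserves privacy. Database $n$ sends its simulation message, truncated to $\lceil t_n(C_n+\varepsilon)\rceil$ bits. The user simulates the channel outputs and runs the original decoder. The error probability increases by $o(1)$. Along a subsequence we obtain $\bd\in\mathcal D$ with $\sum_nw_nD_n\le(1/R+N\varepsilon)(1+\varepsilon w_N)$. Now let $\varepsilon\to0$.
\end{proof}

For the converses of Theorems~\ref{thm:main} and~\ref{thm:tight}, we may now fix $\bd\in\mathcal D$ and a corresponding sequence of noiseless schemes. We identify a query with the function of $W_{1:M}$ that it requests, so there are finitely many queries for each $L$. We also let the user relabel the messages by a uniformly random permutation before running the scheme. This preserves privacy, reliability and the answer lengths. Afterwards, permuting the messages maps the query law for $W_i$ to the query law for the image of $W_i$.

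A \emph{retrieval of $W_i$} is a draw of the $N$ queries for $W_i$, together with their answers $A_{1:N}$. By privacy, the law of the $n$th query does not depend on $i$. We can therefore draw a retrieval of one message conditionally on its $n$th query being the one used in a retrieval of another message. We say that the two are \emph{glued at database $n$}. They share the answer $A_n$, and each keeps its original law.

Except in Section~\ref{sec:ineq}, all entropies below are conditioned on all queries drawn, divided by $L$, and taken in the limit $L\to\infty$. Only finitely many bounded quantities occur, so the limits exist along a subsequence. By symmetry and Fano's inequality, there are numbers $h_n(j)\le D_n$ and $g(j)$ such that, for a retrieval of $W_i$ and any set $\mathcal J$ of $j$ indices,
\begin{align}\label{profile}
H(A_n|W_{\mathcal J})=h_n(j),\qquad
H(A_{1:N}|W_{\mathcal J})=\begin{cases}g(j),&i\in\mathcal J,\\1+g(j+1),&i\notin\mathcal J.\end{cases}
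\end{align}
Note that $h_n(M)=g(M)=0$. Define
\begin{align}
u_j&=\sum_nh_n(j)-1-g(j+1),& d_n(j)&=h_n(j)-h_n(j+1),&&0\le j<M,\\
v_{n,j}&=g(j)-h_n(j),&\delta_j&=g(j)-g(j+1),&&1\le j<M,
\end{align}
and set $u_M=v_{n,M}=0$ and $\delta_M=1$. All these numbers are non-negative. For a retrieval of $W_1$ we have $v_{n,j}=H(A_{1:N}|A_n,W_{1:j})$, so $v_{n,j}$ is non-increasing in $j$. The definitions give
\begin{align}
\sum_nd_n(j)&=\delta_{j+1}+u_j-u_{j+1},&&0\le j<M,\label{sumd}\\
d_n(j)&=\delta_j-v_{n,j}+v_{n,j+1},&&1\le j<M.\label{eachd}
\end{align}

\subsection{Two Non-Shannon Inequalities}\label{sec:ineq}

The lemmas in this subsection concern arbitrary finite-valued random variables. They are linear in the entropies, so they remain true after conditioning. For the first lemma, this requires the $U_m$ to be conditionally independent.

The first lemma says that $Z_1,\dots,Z_K$ cannot carry the same information about each of many independent variables unless they are strongly dependent.

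\begin{lemma}[Overlap bound]\label{lem:overlap}
Let $U_1,\dots,U_p$ be independent, let $Z=(Z_1,\dots,Z_K)$, and put $\Psi=\sum_nH(Z_n)-H(Z)$. For every integer $\nu\ge1$,
\begin{align}
\frac1p\sum_{m=1}^p\sum_{n=1}^KI(U_m;Z_n)\le\frac\Psi\nu+\left(1+\frac{(K-1)(\nu-1)}{2p}\right)\frac1p\sum_{m=1}^pI(U_m;Z).
\end{align}
\end{lemma}

\begin{proof}
Fix indices $m_1,\dots,m_\nu$. Draw $E_l$ from the conditional law of $U_{m_l}$ given $Z$. Given $Z$, take the $E_l$ to be independent of each other and of $U_{1:p}$. Put $E=E_{1:\nu}$ and $\Phi=\sum_lH(E_l)-H(E)$. Then
\begin{align}
I(E;Z)=\sum_lI(U_{m_l};Z)-\Phi,\qquad I(E;Z_n)\ge\sum_lI(U_{m_l};Z_n)-\Phi.
\end{align}
Also $\sum_nI(E;Z_n)-I(E;Z)\le\Psi$, because $H(Z|E)\le\sum_nH(Z_n|E)$. Therefore
\begin{align}\label{ov1}
\sum_{l=1}^\nu\left[\sum_nI(U_{m_l};Z_n)-I(U_{m_l};Z)\right]\le\Psi+(K-1)\Phi.
\end{align}
The pairs $(E_l,E_{1:l-1})$ and $(U_{m_l},E_{1:l-1})$ have the same law. Hence $\Phi=\sum_lI(U_{m_l};E_{1:l-1})$. Moreover,
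\begin{align}
\sum_{m=1}^pI(U_m;E_{1:l-1})\le I(U_{1:p};E_{1:l-1})\le I(Z;E_{1:l-1})\le\sum_{l'<l}I(U_{m_{l'}};Z),
\end{align}
where the three steps use the independence of the $U_m$, data processing, and the conditional independence of the copies. Averaged over all $p^\nu$ choices of indices, $\Phi$ is thus at most $\binom\nu2p^{-2}\sum_mI(U_m;Z)$. Average \eqref{ov1} and divide by $\nu$.
\end{proof}

The second lemma is needed only for Theorem~\ref{thm:tight}. For $r=1$ it is the Zhang--Yeung inequality.

\begin{lemma}[Chain of copies]\label{lem:chain}
For any $U,V,X,B$ and any integer $r\ge1$,
\begin{align}
I(X;B)\le{}&I(U;V)+I(X;B|V)+(r+1)I(X;B|U)\notag\\&+rI(U;B|X)+\tfrac1rI(U;X|B).
\end{align}
\end{lemma}

\begin{proof}
Write $a=I(X;B|U)$ and $b=I(U;B|X)$. Set $Z_0=U$ and $Z_1=X$. Using fresh randomness, draw $Z_{l+1}$ from $p_{U|XB}(\cdot|Z_l,B)$ for odd $l$, and from $p_{X|UB}(\cdot|Z_l,B)$ for even $l\ge2$. Given $B$, this is a Markov chain whose law is invariant under a shift by two. For $i\le l$,
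\[
I(Z_{l+1};B|Z_{i:l})\le I(Z_{l+1};B|Z_l),
\]
and the right side is $a$ for even $l$ and $b$ for odd $l$.

Fix $1\le m\le r$ and put $E=Z_{2m}$. The chain rule gives
\begin{align}
I(E;B|X)\le(m-1)a+mb,\qquad I(E;B|U)\le m(a+b).
\end{align}
We have $(E,B)\sim(U,B)$, and $E\to(X,B)\to(U,V)$ is a Markov chain. Hence
\begin{align}
I(X;B)-a+b&=I(E;B)\le I(E;V)+I(E;B|V),\\
I(E;B|V)&\le I(X;B|V)+I(E;B|X),\\
I(E;V)&\le I(U;V)+I(E;B|U)+I(E;X|U,B).
\end{align}
Let $\iota_l=I(Z_{2r};Z_{2r-l}|B)$. This sequence is non-increasing, $\iota_1=I(U;X|B)$, and $I(E;X|U,B)=\iota_{2m-1}-\iota_{2m}$. Combining the bounds,
\begin{align}
I(X;B)\le I(U;V)+I(X;B|V)+2ma+(2m-1)b+\iota_{2m-1}-\iota_{2m}.
\end{align}
Averaging over $m$ finishes the proof.
\end{proof}

\subsection{Converse for Theorem~\ref{thm:main}}

Put $V_j=\sum_{n\le K}v_{n,j}$, and define
\begin{align}
G=\frac{K^{M-1}}{\pi_1}\left(\li-\sum_nw_nD_n\right),\qquad Y=\frac{K^{M-1}V_1}{K-1}.
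\end{align}
By Lemma~\ref{lem:sim}, it suffices to bound $G$ from above. A bar denotes multiplication by $K^{M-j}$; for example, $\bar\delta_j=K^{M-j}\delta_j$.

\begin{lemma}[Interference bounds]\label{lem:int}
For $1\le j<M$,
\begin{align}
G&\le\bar\delta_1-\bar u_1-\frac{K-1}\theta Y,\label{cost}\\
\bar\delta_j&\le1+\frac{\bar u_j}K-\frac{K-1}K\sum_{l>j}\bar u_l+\frac{K-1}{K^j}Y.\label{shannon}
\end{align}
\end{lemma}

\begin{proof}
Since $w_n\ge\li-\pi_n$ and $\sum_n\pi_n=\li$,
\begin{align}
\sum_nw_nD_n&\ge\li\big(1+g(1)+u_0\big)-\sum_n\pi_nh_n(0)\\
&=\li+\li u_0+\sum_n\pi_n\big(v_{n,1}-d_n(0)\big)\\
&\ge\li+\li u_0+\pi_KV_1-\pi_1(\delta_1+u_0-u_1),
\end{align}
where the last step uses \eqref{sumd}. As $\li\ge\pi_1$, this gives \eqref{cost}.

Next, sum \eqref{eachd} over $n\le K$ and use \eqref{sumd} to get
\[
K\delta_l\le\delta_{l+1}+u_l-u_{l+1}+V_l-V_{l+1}.
\]
Multiply by $K^{M-l-1}$ and sum over $j\le l<M$. Since $V_l$ is non-increasing, the terms involving it total at most $K^{M-j-1}V_1$. This gives \eqref{shannon}.
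\end{proof}

The next lemma is the main step. It tracks what a growing tree of retrievals reveals about a message that has not yet been retrieved. By Lemma~\ref{lem:overlap}, this information grows by a factor of almost $K$ at each level. Any excess over what the root alone reveals must be paid for out of the fixed budget $Y$.

\begin{lemma}[Tree lemma]\label{lem:tree}
Let $1\le J<M$ and $\eta=\frac{(K-1)(J-1)}{2(M-J)}$. There are non-negative numbers $\bar x_1,\dots,\bar x_J$ and $\sigma_1,\dots,\sigma_J$, with $\bar x_1=\bar\delta_1$ and $\sum_j\sigma_j\le Y$, such that
\begin{align}
\bar x_j&\le\bar\delta_j+\sigma_j,&&1\le j\le J,\label{consume}\\
\bar x_j&\le(1+\eta)\bar x_{j+1}+\frac1J\left(\frac{\bar u_j}K+\sigma_j\right),&&1\le j<J.\label{grow}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathcal T_1$ be a retrieval of $W_1$. To form $\mathcal T_{j+1}$, draw a retrieval of $W_{j+1}$, called its root. For each $n\le K$, attach a conditionally independent copy of $\mathcal T_j$ whose root is glued to the new root at database $n$. Each attached copy has the law of $\mathcal T_j$. By induction, this law is invariant under permutations of the messages $j+1,\dots,M$.

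Let $B_j$ be the collection of all answers in $\mathcal T_j$, and let $R_j$ be the answers of its root. Put
\begin{align}
x_j=I(W_{j+1};B_j|W_{1:j}),\qquad y_j=H(B_j|R_j,W_{1:j}),
\end{align}
and
\begin{align}
\sigma_j=K^{M-j-1}(V_j+Ky_j-y_{j+1}).
\end{align}
Then $x_1=\delta_1$ and $y_1=0$. The terms involving $y_j$ telescope, so
\[
\sum_{j\le J}\sigma_j\le K^{M-1}V_1\sum_{j\ge1}K^{-j}=Y.
\]

Now consider $\mathcal T_{j+1}$, with root answers $A_{1:N}$. Let $Z_n$ be the answers in its $n$th attached copy, so that $Z_n$ includes $A_n$. Since $I(W_{j+1};R_j|W_{1:j})=\delta_j$, we have $x_j\ge\delta_j$ and
\begin{align}
H(B_j|R_j,W_{1:j+1})=y_j-(x_j-\delta_j).
\end{align}
It follows that
\begin{align}
y_{j+1}\le\sum_{n\le K}H(Z_n|A_n,W_{1:j+1})=V_{j+1}+K(y_j-x_j+\delta_j).
\end{align}
As $V_{j+1}\le V_j$, this proves both \eqref{consume} and $\sigma_j\ge0$.

We next bound the dependence among the $Z_n$. We have
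\begin{align}
H(Z_n|W_{1:j})&=h_n(j)+v_{n,j}+y_j,\\
H(Z_{1:K}|W_{1:j})&\ge H(A_{1:K}|W_{1:j})+y_{j+1}\ge\sum_{n\le K}h_n(j)-u_j+y_{j+1}.
\end{align}
In the second line, the first step uses that conditioning on $A_{K+1:N}$ and $W_{j+1}$ cannot increase entropy. The second step uses \eqref{profile} and subadditivity. Hence
\begin{align}
\Psi_j:=\sum_{n\le K}H(Z_n|W_{1:j})-H(Z_{1:K}|W_{1:j})\le u_j+V_j+Ky_j-y_{j+1}.
\end{align}

For $j<J$, apply Lemma~\ref{lem:overlap} conditionally on $W_{1:j}$ and the queries. Take $\nu=J$, and take $W_{j+2},\dots,W_M$ as the independent variables, so that $p=M-j-1\ge M-J$. For each $m\ge j+2$, symmetry gives $I(W_m;Z_n|W_{1:j})=x_j$. Symmetry and the independence of the messages give
\[
I(W_m;Z_{1:K}|W_{1:j})\le I(W_m;B_{j+1}|W_{1:j+1})=x_{j+1}.
\]
Thus $Kx_j\le\Psi_j/J+(1+\eta)x_{j+1}$. Multiplying by $K^{M-j-1}$ gives \eqref{grow}.
\end{proof}

We can now complete the converse. Combining \eqref{cost} with \eqref{shannon} for $j=1$,
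\begin{align}
G\le1+\frac{K-1}K\left(Y-\sum_{l\ge1}\bar u_l\right)-\frac{K-1}\theta Y.
\end{align}
If $\theta\le K$, this shows that $G\le1$, as required. In general, either $G\le1$ or $\sum_{l\ge1}\bar u_l\le Y$. It remains to treat the second case when $M\ge64\theta^2$.

Take $J=\lceil8\theta/(K-1)\rceil$, so that $J\le9\theta\le M/4$. By \eqref{consume} and \eqref{shannon},
\begin{align}
\sum_{j=1}^J\bar x_j\le J+\frac YK+Y+Y\le J+\frac52Y.
\end{align}
So some $j\le J$ has $\bar x_j\le1+5Y/(2J)$. Iterate \eqref{grow} from $1$ up to this $j$, and use $\sum_l(\bar u_l/K+\sigma_l)\le3Y/2$. This gives
\begin{align}\label{final}
\bar\delta_1=\bar x_1\le\Lambda\left(1+\frac{4Y}J\right),\qquad\Lambda=(1+\eta)^{J-1}.
\end{align}
Our choice of $J$ ensures that
\begin{align}
\ln\Lambda\le\frac{(K-1)(J-1)^2}{2(M-J)}\le\frac{128\,\theta^2}{3M}\le\frac23.
\end{align}
Since $e^x\le1+3x/2$ on $[0,2/3]$, we get $\Lambda\le1+64\theta^2/M\le2$. Therefore $4\Lambda Y/J\le(K-1)Y/\theta$. Substituting \eqref{final} into \eqref{cost} yields
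\[
G\le\Lambda\le1+\frac{64\,\theta^2}M.
\]
This proves the converse part of Theorem~\ref{thm:main}.

\subsection{Converse for Theorem~\ref{thm:tight}}

For $j\ge1$, split $\mu_j=\alpha_{n,j}+\beta_{n,j}$ into the non-negative parts
\begin{align}
\alpha_{n,j}=(\lambda_{j+1}-w_n)^+-(\lambda_j-w_n)^+,\qquad\beta_{n,j}=\min\{w_n,\lambda_{j+1}\}-\min\{w_n,\lambda_j\}.
\end{align}
By \eqref{levels}, $\sum_n\alpha_{n,j}=\mu_{j-1}$. Also, $\alpha_{n,j}$ is non-increasing in $n$ and $\alpha_{1,j}=\mu_j$. In particular, $\mu_j\le\mu_{j-1}\le N\mu_j$. Define
\[
T_m(x)=\frac{x+w_1+\cdots+w_m}m.
\]

\begin{lemma}[Closed form]\label{lem:closed}
The upper bound of \cite[Theorem~1]{NPIR} equals $1/\lambda_M$.
\end{lemma}

\begin{proof}
Substitute $D_n=\tau_nC_n/R$ in that bound, where $\tau_n$ are the traffic ratios and $R$ is the rate. Its reciprocal is then the minimum of $\sum_nw_nD_n$ over $\bd\ge0$, subject to
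\begin{align}
\sum_nD_n-1\ge\sum_{j=1}^{M-1}\frac{1-\sum_{n>n_j}D_n}{n_1\cdots n_j}\qquad\text{for all }n_1,\dots,n_{M-1}\in\{1,\dots,N\}.
\end{align}
These constraints hold exactly when there are reals $\gamma_1,\dots,\gamma_M$, with $\gamma_M=0$, such that
\begin{align}\label{lp}
\sum_nD_n\ge1+\gamma_1,\qquad m\gamma_j+\sum_{n>m}D_n\ge1+\gamma_{j+1}\quad(1\le j<M,\ 1\le m\le N).
\end{align}
To see this, choose $\gamma_{M-1},\dots,\gamma_1$ in turn as small as possible.

Give the first inequality in \eqref{lp} weight $\mu_0$. Give the others weights $\alpha_{m,j}-\alpha_{m+1,j}$, where $\alpha_{N+1,j}=0$. The $\gamma_j$ cancel, leaving $\sum_n\min\{w_n,\lambda_M\}D_n\ge\lambda_M$.

For the reverse inequality, let $m_0=1$ and $m_j=|\{n:w_n\le\lambda_{j+1}\}|$ for $j\ge1$. Then $\lambda_{j+1}=T_{m_j}(\lambda_j)$. For $0\le j<M$, put $e_j=1/(m_j\cdots m_{M-1})$, and set
\[
D_n=\sum_{j:\,m_j\ge n}e_j,\qquad\gamma_j=\sum_{l\ge j}e_l.
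\]
Then $\sum_n\min\{D_n,\gamma_j\}=\sum_{l\ge j}m_le_l=1+\gamma_{j+1}$ for $0\le j<M$, which implies \eqref{lp}. The cost of this point is $\lambda_M$.
\end{proof}

We return to the fixed vector $\bd\in\mathcal D$. Put $z_{n,j}=D_n-h_n(j)\ge0$, and define the non-negative quantities
\begin{align}
S_0&=\mu_0\Big(u_0+\sum_nz_{n,0}\Big),\qquad S_M=\sum_n(w_n-\lambda_M)^+D_n,\\
S_j&=\mu_ju_j+\sum_n(\alpha_{n,j}v_{n,j}+\beta_{n,j}z_{n,j}),\qquad1\le j<M.
\end{align}
For $1\le j<M$, the definitions give $S_j=\mu_{j-1}g(j)-\mu_jg(j+1)-\mu_j+\sum_n\beta_{n,j}D_n$. Summing,
\begin{align}
\Gamma:=\sum_nw_nD_n-\lambda_M=\sum_{j=0}^MS_j\ge0.
\end{align}
This is the converse for part (a).

For part (b), let $1\le j<M$. We have both $d_n(j)\le\delta_j+v_{n,j+1}$ and $d_n(j)\le z_{n,j+1}$. Weight these by $\alpha_{n,j+1}$ and $\beta_{n,j+1}$, sum over $n$, and use \eqref{sumd}. This gives
\begin{align}\label{step}
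\mu_{j+1}\delta_{j+1}\le\mu_j\delta_j+S_{j+1}.
\end{align}
For $j+1=M$ we used $\beta_{n,M}\le(w_n-\lambda_M)^+$. Since $\delta_M=1$, it follows that
\begin{align}\label{lowdelta}
\mu_{s-1}\delta_{s-1}\ge\mu_M-\Gamma.
\end{align}

Glue a retrieval of $W_1$ to a retrieval of $W_s$ at database $k$. Let $B$ be all answers of the first retrieval, including the shared answer $A_k$. Let $X$ be the answers of the second retrieval other than $A_k$. Put $U=W_{s+1}$ and $V=W_{s+2}$, and condition everything on $W_{1:s-1}$. Abbreviate $u=u_s$, $v=v_{k,s}$, $z=z_{k,s}$ and $d=d_k(s-1)\le z$.

By \eqref{profile}, $H(B|A_k,W_m)=v$ for every $m\ge s$. Since $(X,A_k)$ decodes $W_s$, also $H(B|X,A_k)\le v$. Furthermore, $I(X;A_k|U)\le u$ and $I(X;A_k|V)\le u$. Hence
\begin{align}
I(X;B)&\ge I(W_s;B|A_k)=\delta_{s-1}-d,\\
I(X;B|U),\ I(X;B|V)&\le u+v,\\
I(U;B|X)&\le I(U;A_k)+I(X;A_k|U)+v\le d+u+v,\\
I(U;X|B)&\le I(U;X,A_k)+v-I(U;B)=\delta_s+v-\delta_{s-1}.
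\end{align}
Apply Lemma~\ref{lem:chain} with $r=2N-2$, noting that $I(U;V)=0$. By \eqref{step}, $\delta_s\le N\delta_{s-1}+S_s/\mu_s$. We obtain
\begin{align}
\frac{\delta_{s-1}}2\le(r+1)z+(2r+2)u+\Big(2r+2+\frac1r\Big)v+\frac{S_s}{r\mu_s}.
\end{align}
Let $\Delta=\min\{\alpha_{k,s},\beta_{k,s}\}$, which is the minimum appearing in \eqref{gap}. Then $\Delta\le\mu_s$ and $S_s\ge\Delta(u+v+z)$. The right side is therefore at most $(2r+3)S_s/\Delta$, and so $\delta_{s-1}\le(8N-2)\Gamma/\Delta$. With \eqref{lowdelta} and $\Delta\le\mu_{s-1}$, this gives $\mu_M\le8N\mu_{s-1}\Gamma/\Delta$. This proves \eqref{gap}.

\section{Achievability Proof for NPIR}\label{sec:ach}

Given noiseless schemes for $\bd\in\mathcal D$, let database $n$ encode its answer with a channel code of length at most $(D_n+\varepsilon)(w_n+\varepsilon)L$ and vanishing maximal error probability. The codeword is a fixed function of the answer, so privacy is preserved. Letting $\varepsilon\to0$ gives $1/\CP\le\sum_nw_nD_n$. Together with Lemma~\ref{lem:sim}, this proves Theorem~\ref{thm:sep}.

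It remains to construct noiseless schemes. We use parameters $1\le N_1\le N_2\le N$. Databases $1,\dots,N_1$ run the scheme of \cite{Asym,NPIR} for the sequence $(1,N_1,\dots,N_1)$. Databases $N_1+1,\dots,N_2$ reuse all the side information that this scheme produces.

\subsection{Motivating Example: $M=4$, $N_1=2$, $N_2=3$}

Write $a_l,b_l,c_l,d_l$ for the symbols of the four messages, and suppose the first message is desired. The queries are as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Database 1&Database 2&Database 3\\\hline
$a_1,\ b_1,\ c_1,\ d_1$&$a_2+b_1,\ a_3+c_1,\ a_4+d_1$&$a_9+b_1+(c_3+d_3)$\\
$a_5+b_2+c_2,\ a_6+b_3+d_2$&$b_2+c_2,\ b_3+d_2$&$a_{10}+c_1+(b_3+d_2)$\\
$a_7+c_3+d_3$&$c_3+d_3$&$a_{11}+d_1+(b_2+c_2)$\\
$b_4+c_4+d_4$&$a_8+b_4+c_4+d_4$&$a_{12}+(b_4+c_4+d_4)$\\\hline
\end{tabular}
\end{center}
The user obtains $12$ desired symbols from downloads of $8$, $7$ and $4$ symbols. Database~3 combines side information of different sizes, and sees four sums that each involve every message.

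\subsection{General Achievable Scheme}

Regard each message as a vector of $N_2N_1^{M-2}$ symbols over a sufficiently large field of characteristic two. Longer messages are handled by repetition. A \emph{stage of $r$-sums} contains one sum of symbols for each set of $r$ messages.

\begin{enumerate}
\item \emph{Initialization:} The user privately chooses an independent, uniformly random basis for each message. Symbols are coordinates in these bases.

\item \emph{Stages:} Database 1 receives $\xi_r$ stages of $r$-sums, and each of databases $2,\dots,N_1$ receives $\zeta_r$ stages. Here $\xi_1=1$, $\zeta_1=0$, and
\begin{align}\label{stages}
\xi_{r+1}=(N_1-1)\zeta_r,\qquad\zeta_{r+1}=\xi_r+(N_1-2)\zeta_r.
\end{align}

\item \emph{Side information:} A sum that avoids the desired message consists of fresh symbols, and is called side information. A sum that involves the desired message consists of a fresh desired symbol and, if $r\ge2$, a side-information sum from another database. By \eqref{stages}, each side-information sum can be used exactly once at each of the other $N_1-1$ databases.

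\item \emph{Remaining databases:} Fix a Vandermonde matrix with $N_1^{M-2}$ rows and with distinct nodes, one for each side-information sum. Each of databases $N_1+1,\dots,N_2$ returns this matrix times the vector of side information, plus a vector of fresh desired symbols.
\end{enumerate}

\subsection{Privacy, Reliability, and Achievable Rate}

By \eqref{stages}, the first $N_1$ databases have $(N_1-1)^{r-1}$ stages of $r$-sums in total, where $0^0=1$. Moreover, $\xi_r-\zeta_r=(-1)^{r-1}$. Each undesired message occurs in
\[
\sum_r\binom{M-2}{r-1}(N_1-1)^{r-1}=N_1^{M-2}
\]
side-information sums, with a different symbol in each.

\paragraph{Privacy:} List the sums at each database in a fixed order of their supports. These supports do not depend on the desired index. Within one query, the linear forms applied to any one message are linearly independent. For the first $N_1$ databases, this holds because no symbol is repeated. For the others, it holds because any $N_1^{M-2}$ columns of the Vandermonde matrix are independent. With the random bases, each query is therefore uniform over a set that does not depend on the desired index.

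\paragraph{Reliability:} All side information is downloaded, so it can be cancelled. The first $N_1$ databases deliver $\sum_r\binom{M-1}{r-1}(N_1-1)^{r-1}=N_1^{M-1}$ desired symbols. The others deliver $(N_2-N_1)N_1^{M-2}$. Together these make up the whole message.

\paragraph{Achievable rate:} The first $N_1$ databases send $\sum_{j=0}^{M-1}N_1^j$ symbols in total, and database~1 sends one more than each of the others. Thus databases $2,\dots,N_1$ send $\sum_{j=0}^{M-2}N_1^j$ symbols each. By Theorem~\ref{thm:sep},
\begin{align}\label{ach}
\frac1{\CP}\le\frac{w_1+\sum_{j=0}^{M-3}N_1^j\sum_{n\le N_1}w_n+N_1^{M-2}\sum_{n\le N_2}w_n}{N_2N_1^{M-2}}=T_{N_2}\big(T_{N_1}^{M-2}(\lambda_1)\big),
\end{align}
where the exponent on $T_{N_1}$ denotes iteration.

For Theorem~\ref{thm:main}, take $N_1=N_2=K$. Since $T_K(x)=\li-(\li-x)/K$, the right side of \eqref{ach} is $\li-\pi_1K^{-(M-1)}$. Hence $\epsilon_M\ge0$.

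For Theorem~\ref{thm:tight}(a), take $N_1=|\{n:w_n\le\lambda_2\}|$ and $N_2=|\{n:w_n\le\lambda_M\}|$. By the hypothesis and \eqref{levels}, $\lambda_j=T_{N_1}(\lambda_{j-1})$ for $2\le j\le M-1$, and $\lambda_M=T_{N_2}(\lambda_{M-1})$. The right side of \eqref{ach} is then $\lambda_M$. This completes the proofs.

\section{Conclusion}

We determined the leading term of the gain of a finite library in NPIR, for arbitrary channels and without restricting the schemes. We also gave a criterion for when the Banawan--Ulukus upper bound is the capacity, and proved that separation is always optimal.

These results fall short of a formula for the capacity in all cases. When some link satisfies $\lambda_2<1/C_n<\lambda_{M-1}$, we have not determined the exact capacity at finite $M$, even for $M=4$. In particular, we do not know whether $\epsilon_M=0$ for all sufficiently large $M$. In our proof, the only obstacle to that conclusion is the term of order $1/p$ in Lemma~\ref{lem:overlap}.

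\end{document}
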